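\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The noise threshold for the mean field limit]{Failure of the mean field limit under degenerate idiosyncratic noise, and the sharp noise threshold}
\author{Claude}
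\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Markov perfect equilibria of $N$-player games with common noise when the idiosyncratic noise is degenerate or small. For every singular diffusion matrix in dimension at least two, we construct a smooth monotone game with four populations for which the mean field limit fails. The master equation has a smooth solution, and so does the Nash system for all large $N$, but the equilibrium stays at a positive distance from the unique mean field equilibrium. For the diffusion matrix $\eps_N\Id$, we prove that the Nash system converges for all games with a uniformly smooth master equation if and only if $\liminf N\eps_N\log N>0$.
\end{abstract}

\maketitle

\section{Introduction}

We consider, for large $N$, the Nash system
\begin{equation}\label{Nash}
\left\{
\begin{aligned}
&-\partial_tv^i-\sum_{j}\tr(AD^2_{jj}v^i)-\beta\sum_{j,k}\tr D^2_{jk}v^i+H(x_i,D_iv^i)\\
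&\qquad\qquad+\sum_{j\ne i}D_pH(x_j,D_jv^j)\cdot D_jv^i=F_t(x_i,m^N_\bx),\\
&v^i(T,\bx)=G(x_i,m^N_\bx),\qquad i=1,\dots,N,
\end{aligned}
\right.
\end{equation}
where $\bx=(x_1,\dots,x_N)$ and $m^N_\bx=\frac1N\sum_j\delta_{x_j}$. It describes the Markov perfect equilibria of the game in which player $i$ controls
\begin{equation}\label{state}
dX^i_t=\alpha^i_t\,dt+\sqrt2\,\Sigma\,dB^i_t+\sqrt{2\beta}\,dW_t
\end{equation}
and minimizes
\[
\E\Big[\int_0^T\big(L(X^i_t,\alpha^i_t)+F_t(X^i_t,m^N_{\bX_t})\big)dt+G(X^i_T,m^N_{\bX_T})\Big].
\]
Here $W,B^1,\dots,B^N$ are independent Brownian motions, $\beta\ge0$ is the intensity of the common noise, $A=\Sigma\Sigma^\top$ is the idiosyncratic diffusion matrix, and $L(x,\alpha)=\sup_p\{-\alpha\cdot p-H(x,p)\}$. The players form $q$ populations of $n$ members each, so that $N=qn$. A state consists of a position in $\R^d$ and a population label, and the label never changes. The usual symmetric game is the case $q=1$.

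Mean field game (MFG) theory predicts that $v^i(t,\bx)$ is close to $U(t,x_i,m^N_\bx)$, where $U$ solves the master equation
\begin{equation}\label{master}
\left\{
\begin{aligned}
&-\partial_tU-\mathcal D_AU-\beta\Delta^0U+H(x,D_xU)\\
&\qquad\qquad+\int D_pH(z,D_xU(t,z,m))\cdot D_mU(t,x,m,z)\,m(dz)=F_t(x,m),\\
&U(T,x,m)=G(x,m).
\end{aligned}
\right.
\end{equation}
The idiosyncratic and common noises enter through
\[
\mathcal D_AU=\tr(AD^2_xU)+\int\tr(AD_zD_mU)\,m(dz),\qquad
\Delta^0U=\Delta_y\big[U(t,x+y,(\Id+y)_\sharp m)\big]\Big|_{y=0}.
\]
The theory also predicts that the empirical measure of the players follows the MFG system, which is the system of characteristics of \eqref{master}.

For positive definite $A$ and monotone couplings, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved both predictions. For degenerate $A$, the MFG system with common noise was solved by Cardaliaguet and Souganidis \cite{CS} and by Cardaliaguet, Seeger and Souganidis \cite{CSS}, with uniqueness under monotonicity. This leaves the question of whether the degenerate MFG system is the limit of \eqref{Nash}. We show that in general it is not, and we determine how much idiosyncratic noise is needed.

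\subsection{Informal discussion of the main results}

The first result (Theorem \ref{T:degenerate}) concerns an arbitrary singular matrix $A$ in dimension $d\ge2$, for instance $A=0$, and an arbitrary $\beta\ge0$. We construct smooth data, independent of $N$, with $q=4$, in which $F$ and $G$ do not depend on the position of the player who pays them. Such a game is monotone, its master equation has an explicit smooth solution, and in its only mean field equilibrium nobody uses any control. Yet, for all large $n$, the system \eqref{Nash} has a smooth solution for which the players use controls of order one and the center of mass is displaced by a fixed amount.

For singular $A$ one might attribute this to a poor choice among many equilibria. The second result (Theorem \ref{T:small}) shows that the failure also occurs when $A=\eps_n\Id$ with $\eps_n>0$. The Nash system is then uniformly parabolic and its solution is unique. Convergence fails, for suitable data of the same kind, whenever the condition
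\begin{equation}\label{threshold}
\liminf_{n\to\infty}\,n\,\eps_n\log n>0
\end{equation}
is violated.

The third result (Theorem \ref{T:convergence}) is the converse. It holds for any number of populations, including one, and for general couplings. If \eqref{threshold} holds and \eqref{master} has a solution that is smooth uniformly in the viscosity, then the values, the feedbacks and the trajectories converge at the rate $1/N$. Thus \eqref{threshold} is necessary and sufficient for convergence in this class of games.

The mechanism is a high frequency instability that \eqref{master} does not see. In our examples the Nash system reduces exactly to the linear equation
\[
-\partial_t\Phi-\frac{4\eps}{n}\,\partial_Y^2\Phi+\frac{\ii\gamma(t)}{n-1}\,\partial_Y\Phi=f,
\]
where $Y$ is an alternating sum of the population means. For $\eps=0$ this is a Cauchy--Riemann equation. Backward in time, the mode $e^{\ii kY}$ grows at a rate of about $(\gamma k-4\eps k^2)/n$, whose maximum is of order $1/(n\eps)$. Smooth data have amplitude smaller than any power of $1/n$ at the relevant frequencies, so the instability matters when $1/(n\eps)\gg\log n$. In terms of the game, a single player can change the phase $kY$ appreciably, and the phase determines what all the other players do.

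For the converse, we expand the solution to high order in $1/N$ and prove that the linearized Nash system grows at most at the rate $C(1+1/(N\eps))$. The usual energy estimate gives only $C/\eps$.

The counterexamples use four populations of equal size and couplings of linear growth, and they satisfy the monotonicity inequality with equality. We do not have an example with a single population whose coordinates are all controlled, nor one with strictly monotone couplings. For singular $A$ we do not claim that the smooth solution is unique. In Theorem \ref{T:convergence}, the regularity of $U$ is a hypothesis.

\subsection{Previous work on the convergence problem}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, who already allowed several types of players. Weak equilibria with common noise are due to Carmona, Delarue and Lacker \cite{CDL}. For open-loop equilibria the mean field limit does not require idiosyncratic noise; see Lacker \cite{La16} and Fischer and Silva \cite{FS}.

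For closed-loop equilibria, the general results rely on that noise. This is so for the master equation method of \cite{CDLL} (see also \cite{CD,DLR}), for the compactness method of Lacker \cite{La20}, Lacker and Le Flem \cite{LLF} and Djete \cite{Dj}, and for the recent work of Jackson and M\'esz\'aros \cite{JM}. The closest positive result known to us is that of Cirant, Jackson and Redaelli \cite{CJR}. For displacement monotone games, and without using the master equation, they treat a joint limit in which the viscosity tends to zero, but not too fast. Theorem \ref{T:small} shows that some such restriction is needed.

Negative results based on punishment strategies are well known. We refer to Green \cite{Gr}, Fudenberg, Levine and Pesendorfer \cite{FLP} and Al-Najjar and Smorodinsky \cite{AS} for the role of noisy observation in large games, to Doncel, Gast and Gaujal \cite{DGG} for discrete mean field games, and to Cardaliaguet and Rainer \cite{CR} for ergodic differential games. Deterministic differential games also have many closed-loop equilibria that are not subgame perfect (Ba\c{s}ar \cite{Ba}). The equilibria constructed here have a finite horizon, are Markov perfect, and come from smooth solutions of \eqref{Nash}.

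We use several ideas from elsewhere. Bressan and Shen \cite{BS} observed that first-order Nash systems are typically not hyperbolic. Waves that solve a nonlinear equation exactly, because they move particles along their own level sets, are classical in fluid mechanics \cite{CC}. Balancing a high order approximation against an exponential instability is an idea of Grenier \cite{Gre}. Expansions in $1/N$ on the space of measures were developed by Chassagneux, Szpruch and Tse \cite{CST}.

\subsection{Main assumptions}

The state space is $\X=\R^d\times\Z_q$, where $\Z_q=\Z/q\Z$. Translations and derivatives act only on the position. We denote by $\mathcal P$ the set of probability measures on $\X$ that have a finite second moment and give mass $1/q$ to each label. The Lions derivative $D_mV(m,z)$ is normalized so that the derivative of $V(m^N_\bx)$ in $x_j$ is $N^{-1}D_mV(m^N_\bx,x_j)$.

Let $\cA$ be the class of bounded continuous functions of $t\in[0,T]$, of finitely many variables in $\X$, and of $m\in\mathcal P$, for which all iterated space derivatives and Lions derivatives exist and are bounded and continuous. We write $\|V\|_k$ for the largest sup norm of a derivative of order at most $k$. The class $\cA'$ is defined in the same way, except that the function itself may be unbounded.

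We always assume that
\begin{equation}\label{A:data}
\left\{
\begin{aligned}
&H\text{ is smooth, and }C^{-1}\Id\le D^2_{pp}H\le C\Id\text{ for some }C>0,\\
&H\text{ and each of its derivatives are bounded on }\X\times B_R\text{ for all }R>0,\\
&F,G\in\cA'.
\end{aligned}
\right.
\end{equation}
The Lasry--Lions monotonicity condition is that, for all $t$ and all $m,m'\in\mathcal P$,
\begin{equation}\label{A:monotone}
\int\big(F_t(\cdot,m)-F_t(\cdot,m')\big)\,d(m-m')\ge0,\qquad
\int\big(G(\cdot,m)-G(\cdot,m')\big)\,d(m-m')\ge0.
\end{equation}
The regularity hypothesis on the limit problem is that
\begin{equation}\label{A:master}
\left\{
\begin{aligned}
&\text{for each }\eps\in(0,1],\text{ equation \eqref{master} with }A=\eps\Id\text{ has a solution }U^\eps\in\cA',\\
&\text{of class }C^1\text{ in time, whose derivatives in }(x,m)\text{ are bounded uniformly in }\eps.
\end{aligned}
\right.
\end{equation}
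The counterexamples satisfy all three conditions. The convergence theorem does not use \eqref{A:monotone}.

\subsection{Organization of the paper}
Section \ref{S:Nash} collects elementary facts about \eqref{Nash} and introduces games of pure externality. The counterexamples are constructed in Section \ref{S:failure}. Section \ref{S:convergence} proves convergence under \eqref{threshold}.

\subsection{Notation}
We write $e_1,\dots,e_d$ for the canonical basis of $\R^d$, $B_R$ for the ball of radius $R$ centered at the origin, $\ii$ for the imaginary unit, and $\mathbf d_1$ for the $1$-Wasserstein distance. All vector norms are Euclidean. The constant $C$ may change from line to line.

\section{The Nash system and games of pure externality}\label{S:Nash}

\begin{definition}
A classical solution of \eqref{Nash} is a solution of class $C^{1,2}$ whose first and second space derivatives are bounded.
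\end{definition}

\begin{lemma}\label{L:Nash}
Assume \eqref{A:data}.
\begin{enumerate}[(a)]
\item If $(v^i)$ is a classical solution, then the feedbacks $\alpha^i=-D_pH(x_i,D_iv^i)$ form a Nash equilibrium from every initial time and state.
\item If $A$ is positive definite, there is at most one classical solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The feedbacks are bounded and Lipschitz in $\bx$. Suppose that player $i$ uses a square integrable adapted control while the others keep their feedbacks. By It\^o's formula, the cost of player $i$ equals the initial value of $v^i$ plus the expected integral of
\[
L(X^i,\alpha^i)+\alpha^i\cdot D_iv^i+H(X^i,D_iv^i).
\]
This quantity is nonnegative and vanishes for the stated feedback, which proves (a).

The difference $w$ of two classical solutions vanishes at time $T$ and solves a constant coefficient heat equation whose source is bounded by $C|Dw|$. Duhamel's formula gives $\|Dw_t\|_\infty\le C\int_t^T(s-t)^{-1/2}\|Dw_s\|_\infty ds$. Hence $Dw=0$, and then $w=0$.
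\end{proof}

\begin{definition}
The game is of pure externality if $H=H(p)$ satisfies $H(0)=0$ and $D_pH(0)=0$, and if $F$ and $G$ depend on $x$ only through its label.
\end{definition}

\begin{lemma}\label{L:trivial}
A game of pure externality satisfies \eqref{A:monotone}. In every mean field equilibrium, strong or weak, the control is zero. The equilibrium flow starting from $m_0$ is therefore
\[
m^*_t=\operatorname{Law}\big(X_0+\sqrt2\,\Sigma B_t+\sqrt{2\beta}\,W_t\;\big|\;W\big),\qquad X_0\sim m_0.
\]
\end{lemma}

\begin{proof}
Measures in $\mathcal P$ have the same label marginal, so both integrals in \eqref{A:monotone} vanish. Given any random flow of measures, the cost of a representative player is $\E\int_0^TL(\alpha_t)dt$ plus a term that does not depend on the control. The function $L$ is nonnegative and vanishes only at $0$.
\end{proof}

\section{Failure of the mean field limit}\label{S:failure}

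In this section $d\ge2$, $q=4$, and $T>0$ and $\beta\ge0$ are arbitrary.

\begin{theorem}\label{T:degenerate}
Let $A$ be singular. There exist a game of pure externality satisfying \eqref{A:data}, \eqref{A:monotone} and \eqref{A:master}, with data independent of $n$, a unit vector $e$ and a constant $c>0$ such that the following hold.
\begin{enumerate}[(a)]
\item The master equation \eqref{master} has a smooth solution.
\item For all large $n$, the Nash system \eqref{Nash} has a classical solution of class $C^\infty$.
\item Along the corresponding equilibrium, uniformly in the initial positions and the noise,
\begin{equation}\label{displacement}
\lim_{n\to\infty}\frac1N\sum_{i=1}^N\int_0^Te\cdot\alpha^i_t\,dt=-c.
\end{equation}
Consequently, if $\mathbf d_1(m^N_{\bX_0},m_0)\to0$ in probability for some $m_0\in\mathcal P$, then
\begin{equation}\label{far}
\lim_{n\to\infty}\mathbb P\big(\mathbf d_1(m^N_{\bX_T},m^*_T)\ge c/2\big)=1.
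\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:small}
Let $A=\eps_n\Id$, where $\eps_n>0$ and $\liminf_nn\eps_n\log n=0$. There exists a game of pure externality satisfying \eqref{A:data}, \eqref{A:monotone} and \eqref{A:master}, with data independent of $n$, for which the conclusions of Theorem \ref{T:degenerate} hold along a subsequence. The classical solution of \eqref{Nash} is unique.
\end{theorem}

\subsection{An exactly solvable family of games}

Fix $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, and set
\begin{equation}\label{H}
H(p)=\frac{|p|^2}2+\chi(p)\,\frac{p_1^2\,p_2}{2(\kappa-p_2)}.
\end{equation}
The second term is $O(1/\kappa)$ in every $C^k$ norm. We fix $\kappa\ge5$ so large that $\frac12\Id\le D^2H\le2\Id$. Note that $H(0)=0$ and $D_pH(0)=0$.

For $m\in\mathcal P$ and $\ell\in\Z_4$, let $\xi_\ell$ and $\eta_\ell$ be the first two coordinates of the mean position of population $\ell$. Define
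\[
Y=\sum_{\ell\in\Z_4}(-1)^\ell\xi_\ell,\qquad
\Xi_\ell=\frac{(-1)^{\ell+1}}2\,(\xi_{\ell+1}-\xi_{\ell-1}).
\]
Both quantities are unchanged when all the players are translated by the same vector. Let $\gamma:[0,T]\to\R$, $f:[0,T]\times\R\to\mathbb C$ and $g:\R\to\mathbb C$ be smooth and bounded, with bounded derivatives of all orders. A player with label $\ell$ pays
\begin{equation}\label{FG}
F^\ell_t=-\gamma'(t)\,\Xi_\ell+\Re\big(\ii^\ell f(t,Y)\big),\qquad
G^\ell=\gamma(T)\,\Xi_\ell+\kappa\,\eta_\ell+\Re\big(\ii^\ell g(Y)\big).
\end{equation}
This is a game of pure externality and it satisfies \eqref{A:data}.

For every $A$ and $\beta$, the master equation has the solution
\begin{equation}\label{U}
U^\ell=\gamma(t)\,\Xi_\ell+\kappa\,\eta_\ell+\Re\Big(\ii^\ell\Big(g(Y)+\int_t^Tf(s,Y)\,ds\Big)\Big).
\end{equation}
Indeed, $D_xU=0$, the derivative $D_mU$ does not depend on the position of $z$, and $U$ is affine under common translations. Hence \eqref{master} reduces to $-\partial_tU=F$. In particular, \eqref{A:master} holds.

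\begin{proposition}\label{P:reduction}
Let $n\ge\kappa$, and let $\Phi$ be a smooth solution, with bounded derivatives, of
\begin{equation}\label{CR}
-\partial_t\Phi-\frac{4A_{11}}n\,\partial_Y^2\Phi+\frac{\ii\gamma(t)}{n-1}\,\partial_Y\Phi=f,\qquad\Phi(T,\cdot)=g.
\end{equation}
Assume that $\Psi:=\partial_Y\Phi/(n-1)$ satisfies $|\Psi|\le2$, and set $c_n=\frac{\kappa^2}n-\frac{\kappa^2}{2n^2}$. Then \eqref{Nash} has the classical solution in which each player with label $\ell$ has the value
\begin{equation}\label{w}
w^\ell=\gamma(t)\,\Xi_\ell+\kappa\,\eta_\ell-c_n(T-t)+\Re\big(\ii^\ell\Phi(t,Y)\big),
\end{equation}
evaluated at $m^N_\bx$. This player uses the control
\begin{equation}\label{control}
\alpha^\ell=-r_\ell\,e_1-\Big(\frac{r_\ell^2}{2\kappa}+\frac\kappa n\Big)e_2,\qquad
r_\ell=(-1)^\ell\Re\big(\ii^\ell\Psi(t,Y)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi^\ell=\Re(\ii^\ell\Phi)$, and let $\nabla_{\ell'}$ be the gradient with respect to the mean position of population $\ell'$. If players $i$ and $j$ have labels $\ell$ and $\ell'$, then $D_jv^i=n^{-1}\nabla_{\ell'}w^\ell$. Since $\Xi_\ell$ does not involve $\xi_\ell$,
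\[
p^\ell:=D_iv^i=\frac{(-1)^\ell}n\,\partial_Y\phi^\ell\,e_1+\frac\kappa n\,e_2\in B_3.
\]
On $B_3$ we have $H(p)=\frac{\kappa p_1^2}{2(\kappa-p_2)}+\frac12\sum_{k\ge2}p_k^2$. Since $\kappa p^\ell_1/(\kappa-p^\ell_2)=r_\ell$, differentiation gives
\begin{equation}\label{identities}
D_pH(p^\ell)=r_\ell\,e_1+\Big(\frac{r_\ell^2}{2\kappa}+\frac\kappa n\Big)e_2,\qquad
p^\ell\cdot D_pH(p^\ell)-H(p^\ell)=\frac{r_\ell^2}2+\frac{\kappa^2}{2n^2}.
\end{equation}
The first identity is \eqref{control}.

Adding and subtracting the term $j=i$, we write the nonlinear part of \eqref{Nash} as
\[
\sum_{\ell'}D_pH(p^{\ell'})\cdot\nabla_{\ell'}w^\ell-\big(p^\ell\cdot D_pH(p^\ell)-H(p^\ell)\big).
\]
The second coordinates contribute $\kappa\,\partial_{p_2}H(p^\ell)=\frac{r_\ell^2}2+\frac{\kappa^2}n$ to the sum. By \eqref{identities}, this term and the last bracket combine to the constant $c_n$.

Because $(-1)^{\ell'}r_{\ell'}=\partial_Y\phi^{\ell'}/(n-1)$, the first coordinates contribute
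\[
\frac1{n-1}\Big(\partial_Y\phi^\ell\sum_{\ell'}\partial_Y\phi^{\ell'}+\frac\gamma2\big(\partial_Y\phi^{\ell+1}-\partial_Y\phi^{\ell-1}\big)\Big)
=\frac{\gamma}{n-1}\Re\big(\ii^{\ell+1}\partial_Y\Phi\big).
\]
Here we used $\sum_{\ell'}\ii^{\ell'}=0$ and $\ii^{\ell+1}-\ii^{\ell-1}=2\ii^{\ell+1}$.

Next, $D^2_{jj}v^i=n^{-2}\partial_Y^2\phi^\ell\,e_1\otimes e_1$ for each of the $4n$ indices $j$. The idiosyncratic term is therefore $-\frac{4A_{11}}n\partial_Y^2\phi^\ell$. The common noise term vanishes, because $w^\ell$ is affine under common translations. Finally,
\[
-\partial_tw^\ell=-\gamma'\,\Xi_\ell-c_n-\partial_t\phi^\ell.
\]
Summing these contributions and using \eqref{CR}, we obtain $F^\ell_t$. The terminal condition is clear.
\end{proof}

Two cancellations make the equation linear. The effort of a player is repaid through the term $\kappa\eta_\ell$, since the other members of the same population make the same effort. Moreover $\sum_\ell(-1)^\ell r_\ell=0$, so the equilibrium controls do not move $Y$.

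We now fix a smooth function $\zeta:[0,T]\to[0,1]$ with $\zeta=0$ on $[0,T/2]$, $\zeta>0$ on $(T/2,T]$ and $\zeta=1$ on $[3T/4,T]$. We set
\[
\Gamma(t)=\int_t^T\zeta(s)\,ds\qquad\text{and}\qquad\Gamma_0=\Gamma(0).
\]

\begin{lemma}\label{L:criterion}
Suppose that, along a sequence $n\to\infty$ on which $A$ stays bounded, \eqref{CR} has smooth solutions with bounded derivatives such that, uniformly in $(t,Y)$,
\begin{equation}\label{profile}
|\Psi(t,Y)|=e^{-\Lambda_n(\Gamma_0-\Gamma(t))}+O(1/n),\qquad\text{where }\Lambda_n\to\infty.
\end{equation}
Then conclusions (a), (b) and (c) of Theorem \ref{T:degenerate} hold along this sequence, with $e=e_2$ and $c=T/(8\kappa)$.
\end{lemma}

\begin{proof}
Part (a) is \eqref{U}. For large $n$ we have $|\Psi|\le2$, so Proposition \ref{P:reduction} gives (b). Since $\sum_\ell r_\ell^2=2|\Psi|^2$, formula \eqref{control} yields
\[
\frac1N\sum_ie_2\cdot\alpha^i_t=-\frac{|\Psi(t,Y_t)|^2}{4\kappa}-\frac\kappa n.
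\]
The exponential in \eqref{profile} equals $1$ on $[0,T/2]$ and tends to $0$ on $(T/2,T]$. This proves \eqref{displacement}.

By \eqref{state} and Lemma \ref{L:trivial},
\[
\int e_2\cdot x\,d(m^N_{\bX_T}-m^*_T)=\int e_2\cdot x\,d(m^N_{\bX_0}-m_0)+\frac1N\sum_i\int_0^Te_2\cdot\alpha^i_t\,dt+\frac{\sqrt2}N\sum_ie_2\cdot\Sigma B^i_T.
\]
The right-hand side tends to $-c$ in probability. Since $x\mapsto e_2\cdot x$ is $1$-Lipschitz, \eqref{far} follows.
\end{proof}

\subsection{Vanishing noise}

We put a lacunary Fourier series in the terminal cost. For each $n$ in a sparse sequence, one mode is amplified to size one, the higher modes are damped, and the lower modes have no time to grow.

\begin{proof}[Proof of Theorem \ref{T:small}]
Take $\gamma=1+\zeta$ and $f=0$. For $n\ge2$, define
\[
k(n)=\frac{n}{4(n-1)\eps_n},\qquad\Lambda_n=\frac{k(n)}{n-1},\qquad\delta(n)=\frac{e^{-\Gamma_0\Lambda_n}}{\Lambda_n}.
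\]
We have $\Lambda_n\ge1/(4n\eps_n)$, so $\Lambda_n/\log n\to\infty$ along a subsequence. Along it, $\eps_n\to0$ and, for every $r$,
\[
\delta(n)k(n)^r=(n-1)^r\Lambda_n^{r-1}e^{-\Gamma_0\Lambda_n}\to0.
\]
We can therefore extract $(n_j)_{j\ge1}$ such that, with $k_j=k(n_j)$ and $\delta_j=\delta(n_j)$,
\[
\Lambda_{n_j}\ge2,\qquad\delta_jk_j^j\le2^{-j},\qquad n_{j+1}-1\ge k_j.
\]
In particular, $k_{j+1}\ge2k_j$. The function $g(Y)=\sum_j\delta_je^{\ii k_jY}$ is bounded, together with all its derivatives.

Fix $n=n_j$. Since $4\eps_n/n=1/((n-1)k_j)$, a solution of \eqref{CR} is
\[
\Phi=\sum_la_l(t)e^{\ii k_lY},\qquad a_l(t)=\delta_l\exp\Big(\frac{k_l}{n-1}\int_t^T\Big(\gamma(s)-\frac{k_l}{k_j}\Big)ds\Big).
\]
If $l>j$, then $k_l/k_j\ge2\ge\gamma$, and so $a_l\le\delta_l$. If $l<j$, then $k_l\le n-1$, and so $a_l\le e^{2T}\delta_l$. Hence all the $Y$-derivatives of the series converge uniformly, and the time derivatives are controlled by the equation. Moreover, $\sum_{l\ne j}k_la_l\le e^{2T}$. For the remaining mode,
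\[
\frac{k_j\,a_j(t)}{n-1}=\Lambda_n\delta_je^{\Lambda_n\Gamma(t)}=e^{-\Lambda_n(\Gamma_0-\Gamma(t))}.
\]
This proves \eqref{profile}, and Lemma \ref{L:criterion} applies. Uniqueness follows from Lemma \ref{L:Nash}.
\end{proof}

\subsection{Degenerate noise}

When $A_{11}=0$, nothing damps the high modes. We therefore put them in the running cost. Their time profiles are chosen so that the mode designed for one population size leaves no residue at any smaller size.

\begin{proof}[Proof of Theorem \ref{T:degenerate}]
After a rotation, we may assume that $Ae_1=0$. Take $\gamma=\zeta$ and $g=0$.

The functions $r\mapsto e^{-r/l}$, $l=1,\dots,j$, are linearly independent on $(0,1)$. Hence there is a real $\theta_j\in C_c^\infty((0,1))$ whose Laplace transform $\Theta_j(\lambda)=\int_0^1e^{-\lambda r}\theta_j(r)\,dr$ satisfies
\begin{equation}\label{filter}
\Theta_j(1/l)=0\quad\text{for }1\le l<j,\qquad\Theta_j(1/j)=j.
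\end{equation}
Choose $k_j\ge\max(j^2,4/T)$ so large that
\begin{equation}\label{rho}
\rho_j:=\|\theta_j\|_{C^j}\exp\Big(-\frac{\Gamma_0k_j}{j(j+1)}\Big)\qquad\text{satisfies}\qquad3k_j^j\rho_j\le2^{-j}.
\end{equation}
Define
\[
f(t,Y)=\sum_{j\ge1}f_j(t)e^{\ii k_jY},\qquad f_j(t)=e^{-\Gamma_0k_j/j}\,\theta_j\big(k_j(T-t)\big).
\]
By \eqref{rho}, the derivatives of order at most $j$ of the $j$th term are bounded by $2^{-j}$. Thus $f$ is bounded, together with all its derivatives.

Fix $n$ and put $\nu=n-1$. We solve \eqref{CR} by $\Phi=\sum_ja_j(t)e^{\ii k_jY}$, where
\[
a_j(t)=\int_t^T\exp\Big(\frac{k_j}\nu\big(\Gamma(t)-\Gamma(s)\big)\Big)f_j(s)\,ds.
\]
The function $f_j$ is supported in $I_j=[T-1/k_j,T]$, on which $\Gamma(s)=T-s$. For $t\in I_j$ the exponential in the integral is less than $3$, and so
\begin{equation}\label{window}
k_j|a_j(t)|\le3\rho_j.
\end{equation}
For $t\notin I_j$, the change of variables $r=k_j(T-s)$ gives
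\begin{equation}\label{after}
k_ja_j(t)=\Theta_j(1/\nu)\exp\Big(k_j\Big(\frac{\Gamma(t)}\nu-\frac{\Gamma_0}j\Big)\Big).
\end{equation}
If $j>\nu$, this vanishes by \eqref{filter}. If $j<\nu$, it is at most $\rho_j$ in absolute value, because $\Gamma(t)\le\Gamma_0$ and $\frac1j-\frac1\nu\ge\frac1{j(j+1)}$. Hence \eqref{window} holds on all of $[0,T]$ for every $j\ne\nu$. By \eqref{rho} and the equation, $\Phi$ is smooth with bounded derivatives, and $\sum_{j\ne\nu}k_j|a_j|\le1$.

It remains to consider $j=\nu$. Set $\Lambda_n=k_\nu/\nu$, so that $\Lambda_n\ge\nu$. For $t\notin I_\nu$, \eqref{filter} and \eqref{after} give
\[
\frac{k_\nu a_\nu(t)}\nu=e^{-\Lambda_n(\Gamma_0-\Gamma(t))}.
\]
For $t\in I_\nu$, the left-hand side is at most $1/\nu$ in absolute value by \eqref{window}, and the right-hand side is at most $e^{1-\Gamma_0\nu}$. Therefore, uniformly in $(t,Y)$,
\begin{equation}\label{Psi}
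\Psi(t,Y)=\ii\,e^{-\Lambda_n(\Gamma_0-\Gamma(t))}e^{\ii k_\nu Y}+O(1/n),
\end{equation}
and we conclude by Lemma \ref{L:criterion}.
\end{proof}

\begin{remark}
In Theorem \ref{T:degenerate}, $Y$ is constant along the equilibrium. By \eqref{control} and \eqref{Psi}, during $[0,T/2]$ population $\ell$ moves in the direction $e_1$ with velocity $(-1)^\ell\sin(\vartheta_n+\ell\pi/2)+O(1/n)$, where $\vartheta_n=k_{n-1}Y_0$. Suppose that the initial positions are independent, with a fixed density in each population. Since $k_{n-1}/n\to\infty$, the Riemann--Lebesgue lemma shows that $\vartheta_n$ is asymptotically uniform modulo $2\pi$. The limit is then random even when $A=0$ and $\beta=0$.
\end{remark}

\begin{remark}
The values can also fail to converge. Add a fifth population, which does not enter \eqref{FG}, with $F=0$ and $G=\sum_{\ell\in\Z_4}\eta_\ell$. The computation of Proposition \ref{P:reduction} shows that its members use no control and have the value $G-\frac{4\kappa}n(T-t)+\psi(t,Y)$, where
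\[
-\partial_t\psi-\frac{4A_{11}}n\,\partial_Y^2\psi=-\frac{|\Psi|^2}\kappa,\qquad\psi(T,\cdot)=0.
\]
The master equation gives them the value $G$, whereas $\psi(0,\cdot)\to-T/(2\kappa)$ uniformly.
\end{remark}

\section{Convergence above the threshold}\label{S:convergence}

We return to general data, with any $d\ge1$ and $q\ge1$.

\begin{theorem}\label{T:convergence}
Assume \eqref{A:data} and \eqref{A:master}. Let $A=\eps_n\Id$, where $\eps_n\in(0,1]$ satisfies \eqref{threshold}, and write $U=U^{\eps_n}$. Then, for all large $n$, the Nash system has a unique classical solution. There is a constant $C$, independent of $n$, such that, for all $i$, $t$ and $\bx$,
\begin{equation}\label{rate}
|v^i(t,\bx)-U(t,x_i,m^N_\bx)|+|D_iv^i(t,\bx)-D_xU(t,x_i,m^N_\bx)|+\max_{j\ne i}|D_jv^i(t,\bx)|\le\frac CN.
\end{equation}
Moreover, let $\bX$ be the equilibrium trajectory, and let $\hat\bX$ solve \eqref{state}, with the same initial condition and noises, for the feedbacks $-D_pH(x_i,D_xU(t,x_i,m^N_\bx))$. Then
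\begin{equation}\label{traj}
\max_i\sup_{t\le T}|X^i_t-\hat X^i_t|\le\frac CN\qquad\text{almost surely.}
\end{equation}
\end{theorem}

The process $\hat\bX$ is the standard particle approximation of the mean field equilibrium. Its coefficients are Lipschitz uniformly in $n$, so the classical propagation of chaos applies to it.

Throughout the section we write $\eps=\eps_n$ and $\mathcal D_\eps=\mathcal D_{\eps\Id}$. Constants do not depend on $n$ or $\eps$.

\subsection{Approximate solutions}

The first ingredient of the proof is the following.

\begin{proposition}\label{P:approx}
For each integer $r\ge1$, there exist $V_1,\dots,V_r\in\cA$, with norms bounded uniformly in $\eps$, such that the functions
\begin{equation}\label{ui}
u^i(t,\bx)=\Big(U+\sum_{l=1}^rN^{-l}V_l\Big)(t,x_i,m^N_\bx)
\end{equation}
satisfy the terminal condition in \eqref{Nash} exactly, and the equations up to errors bounded by $C_rN^{-r-1}$.
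\end{proposition}

Each $V_l$ solves a linearization of \eqref{master}. Set $b(t,x,m)=-D_pH(x,D_xU(t,x,m))$ and
\begin{align*}
\mathcal GV&=\mathcal D_\eps V+\beta\Delta^0V+b\cdot D_xV+\int b(t,z,m)\cdot D_mV(x,m,z)\,m(dz),\\
\mathcal KV&=\int D^2_{pp}H\big(z,D_xU(t,z,m)\big)D_mU(t,x,m,z)\cdot D_xV(z,m)\,m(dz).
\end{align*}

\begin{lemma}\label{L:linear}
For every $S\in\cA$ there exists $V\in\cA$, of class $C^1$ in time, such that
\begin{equation}\label{linmaster}
-\partial_tV-\mathcal GV+\mathcal KV=S,\qquad V(T,\cdot,\cdot)=0.
\end{equation}
Moreover, $\|V\|_k\le C_k\|S\|_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
We first differentiate the McKean--Vlasov flow with drift $b$, in the manner of \cite{CST}. Fix $t$. For $s\ge t$, this flow is given by
\[
X_s(x,m)=x+Z_s(x,m)+\sqrt{2\eps}\,(B_s-B_t)+\sqrt{2\beta}\,(W_s-W_t),\qquad
m_s=\int\operatorname{Law}\big(X_s(z,m)\,|\,W\big)\,m(dz),
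\]
where $Z_s=\int_t^sb(s',X_{s'},m_{s'})\,ds'$.

Consider any random $Z_s\in\cA$, whose norms now include an essential supremum over the probability space. Define $X_s$ and $m_s$ by the two formulas above, and set $V^Z(x,m)=V(X_s(x,m),m_s)$. Let tildes denote copies built with an independent $\tilde B$ and the same $W$, and let $\tilde\E$ be the expectation in $\tilde B$. The chain rule gives
\begin{align*}
D_xV^Z&=(\Id+D_xZ_s)^\top D_xV,\\
D_mV^Z(x,m,z)&=D_mZ_s(x,m,z)^\top D_xV+\tilde\E\Big[\big(\Id+D_x\tilde Z_s(z,m)\big)^\top D_mV\big(\tilde X_s(z,m)\big)\Big]\\
&\quad+\int\tilde\E\Big[D_m\tilde Z_s(z',m,z)^\top D_mV\big(\tilde X_s(z',m)\big)\Big]m(dz'),
\end{align*}
where the first two arguments of the derivatives of $V$ are $(X_s(x,m),m_s)$.

The same rules apply to the right-hand sides, and the noises enter only through the points of evaluation. By induction on $k\ge1$,
\[
\|V^Z\|_k\le C_k\|V\|_k(1+\|Z_s\|_{k-1})^k(1+\|Z_s\|_k),
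\]
and $Z_s\mapsto V^Z$ is Lipschitz for $\|\cdot\|_k$ on bounded sets. Apply this with $V=b$. Gr\"onwall's inequality and induction on $k$ show that the Picard iterates for $Z$ are bounded in every norm $\|\cdot\|_k$, and then that they converge in every such norm. Consequently, the operators $P_{t,s}V=\E[V^Z]$ satisfy
\[
\|P_{t,s}V\|_k\le C_k\|V\|_k,\qquad\|D_xP_{t,s}V\|_k\le C_k\|D_xV\|_k.
\]

The kernel of $\mathcal K$ belongs to $\cA$. A derivative of $\mathcal KV$ in $x$ falls only on this kernel, and any other derivative falls at most once on $D_xV$. Hence
\[
\|\mathcal KV\|_k+\|D_x\mathcal KV\|_k\le C_k\|D_xV\|_k.
\]
Both $P_{t,s}$ and $\mathcal K$ are thus bounded for the norm $\|V\|_k+\|D_xV\|_k$. The Neumann series for the Volterra equation
\[
V_t=\int_t^TP_{t,s}(S_s-\mathcal K_sV_s)\,ds
\]
therefore converges in each of these norms, with the stated bound. By It\^o's formula along flows of conditional laws \cite[Chapter 4]{CD}, the generator of $P_{t,s}$ on $\cA$ is $\mathcal G$. It follows that $V$ is $C^1$ in time and solves \eqref{linmaster}.
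\end{proof}

\begin{proof}[Proof of Proposition \ref{P:approx}]
For $V\in\cA'$ of class $C^1$ in time and $h\in[0,1]$, set $p_h(x,m)=D_xV(x,m)+hD_mV(x,m,x)$ and
\begin{align*}
\mathcal N_h[V]={}&-\partial_tV-\mathcal D_\eps V-\beta\Delta^0V+H(x,p_h)+\int D_pH(z,p_h(z,m))\cdot D_mV(x,m,z)\,m(dz)-F\\
&-h\Big(D_pH(x,p_h)\cdot D_mV(x,m,x)+2\eps\,\tr(D_xD_mV)(x,m,x)\\
&\qquad\qquad+\eps\int\tr D^2_mV(x,m,z,z)\,m(dz)\Big).
\end{align*}
If $u^i=V(t,x_i,m^N_\bx)$, then $D_ju^i=\delta_{ij}D_xV+N^{-1}D_mV(x_i,m^N_\bx,x_j)$. Differentiating once more, we find that the error made by $(u^i)$ in the $i$th equation of \eqref{Nash} is exactly $\mathcal N_{1/N}[V](t,x_i,m^N_\bx)$.

Substitute $V=U+\sum_{l=1}^rh^lV_l$ and expand in $h$. The constant term is $\mathcal N_0[U]$, which is zero by \eqref{master}. For $1\le l\le r$, the coefficient of $h^l$ is
\[
-\partial_tV_l-\mathcal GV_l+\mathcal KV_l-S_l,
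\]
where $S_l\in\cA$ is built from $H$ and from derivatives in $(x,m)$ of $U,V_1,\dots,V_{l-1}$. Lemma \ref{L:linear} allows us to cancel these coefficients one after the other, with $V_l(T)=0$. The Taylor remainder contains no time derivative and is bounded by $C_rh^{r+1}$.
\end{proof}

\subsection{Stability of the linearized Nash system}

Fix $r$ and let $u^i$ be as in \eqref{ui}. Define
\[
b^i=-D_pH(x_i,D_iu^i),\qquad c^{ij}=N\,D^2_{pp}H(x_j,D_ju^j)\,D_ju^i\quad(j\ne i),\qquad c^{ii}=0.
\]
For $N$ large, depending on $r$, the first and second derivatives of $\sum_lN^{-l}V_l$ are bounded by $1$. There is then a constant $C$, \emph{independent of $r$}, such that
\begin{equation}\label{coefficients}
|b^i|+|c^{ij}|\le C,\qquad|D_kb^i|\le C\Big(\delta_{ik}+\frac1N\Big),\qquad|D_kc^{ij}|\le C\Big(\delta_{ik}+\delta_{jk}+\frac1N\Big).
\end{equation}
The linearization of \eqref{Nash} at $(u^i)$ is
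\begin{equation}\label{linNash}
-\partial_tw^i-\mathcal Lw^i+\frac1N\sum_jc^{ij}\cdot D_jw^j=S^i,\qquad w^i(T)=0,
\end{equation}
where $\mathcal L=\eps\sum_j\Delta_j+\beta\sum_{j,k}\tr D^2_{jk}+\sum_jb^j\cdot D_j$. Let $Q_{t,s}$ be the transition operator of $\mathcal L$. We interpret \eqref{linNash} through Duhamel's formula for $Q_{t,s}$, and we write
\[
\|S\|_\infty=\max_i\sup|S^i|,\qquad\|w\|_*=\max_i\sup\big(|w^i|+|Dw^i|\big).
\]

\begin{proposition}\label{P:stability}
There is a constant $C$, depending only on $d$, $T$ and the constant in \eqref{coefficients}, such that, for all bounded continuous $S$, the system \eqref{linNash} has a unique solution with $\|w\|_*<\infty$, and
\[
\|w\|_*\le\frac C\eps\exp\Big(\frac C{N\eps}\Big)\|S\|_\infty.
\]
\end{proposition}

The factor $1/(N\eps)$ comes from the second estimate in the next lemma.

\begin{lemma}\label{L:Bismut}
Let $\tau=s-t>0$. For every bounded measurable $\varphi$, scalar in \eqref{gradient} and $\R^d$-valued in \eqref{average}, and for every $j$,
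\begin{equation}\label{gradient}
|DQ_{t,s}\varphi|\le\frac C{\sqrt{\eps\tau}}\big(Q_{t,s}|\varphi|^2\big)^{1/2}
\end{equation}
and
\begin{equation}\label{average}
\Big(\frac1N\sum_i\big|D_iQ_{t,s}(c^{ij}\cdot\varphi)\big|^2\Big)^{1/2}\le C\Big(1+\frac1{\sqrt{N\eps\tau}}\Big)\big(Q_{t,s}|\varphi|^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bX$ be the diffusion with generator $\mathcal L$ starting from $(t,\bx)$, and let $J$ be its Jacobian with respect to $\bx$. By \eqref{coefficients}, the matrix $(D_kb^i)$ has operator norm at most $C$, and hence so does $J$. The Bismut--Elworthy--Li formula \cite{EL}, applied conditionally on $W$, reads
\[
D_iQ_{t,s}\varphi(\bx)=\E\big[\varphi(\bX_s)M^i\big],\qquad
(M^1,\dots,M^N)=M=\frac1{\sqrt{2\eps}\,\tau}\int_t^sJ_{s'}^\top\,d\mathbf B_{s'},
\]
where $\mathbf B=(B^1,\dots,B^N)$. For every unit vector $\mathbf e\in\R^{dN}$,
\[
\E\big[(\mathbf e\cdot M)^2\,\big|\,W\big]\le\frac C{\eps\tau}\qquad\text{and}\qquad\|\mathbf e\cdot M\|_{L^4}\le\frac C{\sqrt{\eps\tau}}.
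\]
By duality, the first bound implies that, for any bounded real random variable $\Upsilon$,
\begin{equation}\label{Bessel}
\sum_i\big|\E[\Upsilon M^i\,|\,W]\big|^2\le\frac C{\eps\tau}\,\E[\Upsilon^2\,|\,W].
\end{equation}
This proves \eqref{gradient}.

Let $\bar\bX$ solve the same equation as $\bX$, with the same drift and the same $W$, but without the idiosyncratic noise. It is a function of $W$. By \eqref{coefficients} and Gr\"onwall's inequality, $\max_k\|X^k_s-\bar X^k_s\|_{L^4}\le C\sqrt{\eps\tau}$, and therefore
\[
\|c^{ij}(s,\bX_s)-c^{ij}(s,\bar\bX_s)\|_{L^4}\le C\sqrt{\eps\tau}.
\]
We split
\[
D_iQ_{t,s}(c^{ij}\cdot\varphi)=\E\Big[\big(c^{ij}(s,\bX_s)-c^{ij}(s,\bar\bX_s)\big)\cdot\varphi(\bX_s)\,M^i\Big]
+\sum_{k=1}^d\E\Big[c^{ij}_k(s,\bar\bX_s)\,\E\big[\varphi_k(\bX_s)M^i\,\big|\,W\big]\Big].
\]
By H\"older's inequality, the first term is at most $C\|\varphi(\bX_s)\|_{L^2}$ for each $i$. By \eqref{Bessel} and the bound on $c^{ij}$, the sum over $i$ of the squares of the second terms is at most $C(\eps\tau)^{-1}\|\varphi(\bX_s)\|^2_{L^2}$. These two bounds give \eqref{average}.
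\end{proof}

\begin{proof}[Proof of Proposition \ref{P:stability}]
Duhamel's formula reads
\begin{equation}\label{Duhamel}
w^i_t=\int_t^TQ_{t,s}\Big(S^i_s-\frac1N\sum_jc^{ij}_s\cdot D_jw^j_s\Big)ds.
\end{equation}
Applying $D_i$ gives a closed equation for the family $(D_iw^i)$. Set
\[
\mu(t)=\sup_\bx\Big(\frac1N\sum_i|D_iw^i(t,\bx)|^2\Big)^{1/2}.
\]
We use Minkowski's inequality, then \eqref{average} with $\varphi=D_jw^j_s$, and then the bound
\[
\frac1N\sum_j\big(Q_{t,s}|D_jw^j_s|^2\big)^{1/2}\le\mu(s).
\]
Together with \eqref{gradient} for the source term, this yields
\[
\mu(t)\le C\int_t^T\Big(1+\frac1{\sqrt{N\eps(s-t)}}\Big)\mu(s)\,ds+\frac C{\sqrt\eps}\|S\|_\infty.
\]
Take $\lambda=C'(1+1/(N\eps))$, with $C'$ so large that
\[
C\int_0^\infty\Big(1+\frac1{\sqrt{N\eps\tau}}\Big)e^{-\lambda\tau}d\tau=\frac C\lambda+C\sqrt{\frac\pi{N\eps\lambda}}\le\frac12.
\]
The equation for $(D_iw^i)$ is then a contraction for the norm $\sup_te^{-\lambda(T-t)}\mu(t)$. It has a unique bounded continuous solution, and $\sup_t\mu(t)\le C\eps^{-1/2}e^{\lambda T}\|S\|_\infty$. We recover $w$ from \eqref{Duhamel}, and \eqref{gradient} gives $\|w\|_*\le C\eps^{-1/2}(\|S\|_\infty+\sup_t\mu(t))$.
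\end{proof}

\subsection{The passage to the limit}

\begin{proof}[Proof of Theorem \ref{T:convergence}]
By \eqref{threshold}, we have $1/(N\eps)\le C\log N$ for large $N$. Proposition \ref{P:stability} then provides an integer $K$, independent of $r$, such that
\begin{equation}\label{polynomial}
\|w\|_*\le N^K\|S\|_\infty
\end{equation}
for all $N$ large enough, depending on $r$. We choose $r=2K+2$.

The family $v=u+w$ solves \eqref{Nash} if and only if $w$ solves \eqref{linNash} with $S=R+\mathcal R(w)$. Here $R$ is the negative of the error in Proposition \ref{P:approx}, so that $\|R\|_\infty\le C_rN^{-2K-3}$. The term $\mathcal R^i(w)$ collects the Taylor remainders of $H(x_i,D_iv^i)$ and of the $N-1$ products $D_pH(x_j,D_jv^j)\cdot D_jv^i$. Thus $\mathcal R(0)=0$ and, if $\|w\|_*,\|w'\|_*\le1$,
\[
\|\mathcal R(w)-\mathcal R(w')\|_\infty\le CN\big(\|w\|_*+\|w'\|_*\big)\|w-w'\|_*.
\]

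Consider the map that sends $w$ to the solution of \eqref{linNash} with source $R+\mathcal R(w)$. By \eqref{polynomial}, it sends the ball $\{\|w\|_*\le N^{-K-2}\}$ into the ball of radius $(C_r+C)N^{-K-3}$, with Lipschitz constant at most $C/N$. For large $N$ it therefore has a fixed point $w$, and $\|w\|_*\le N^{-2}$.

This fixed point solves a uniformly parabolic equation with constant coefficients and zero terminal data. The source is a smooth function of $(\bx,Dw)$ with bounded derivatives, and is continuous in time. By the smoothing property of the heat kernel, $w$ has bounded space derivatives of all orders. Hence $v=u+w$ is a classical solution, and it is unique by Lemma \ref{L:Nash}.

The estimate \eqref{rate} follows from \eqref{ui} and the bound on $w$. It shows that the equilibrium feedbacks differ by at most $C/N$ from the drifts of $\hat\bX$. These drifts are Lipschitz for the norm $\max_i|x_i|$, uniformly in $N$, and the noises cancel in $\bX-\hat\bX$. Gr\"onwall's inequality gives \eqref{traj}.
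\end{proof}

\begin{remark}
The games \eqref{H}--\eqref{FG} satisfy \eqref{A:master}. Theorem \ref{T:convergence} therefore applies to the games of Theorems \ref{T:degenerate} and \ref{T:small} themselves, once they are given an isotropic noise that satisfies \eqref{threshold}.
\end{remark}

\end{document}
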